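\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\aaa}{\boldsymbol{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pa}{\partial}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tan}{\nabla\mbox{\rm -Tan}}

\title{Affine connections and determinacy\\ of tangent surfaces to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $M$ be a manifold of dimension $m\geq 3$ with an affine connection $\nabla$. The geodesics tangent to a curve $\gamma$ sweep out its {\it $\nabla$-tangent surface}
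$$
\Tan(\gamma)(t,s)=\exp_{\gamma(t)}(s\,u(t)).
$$
Here $u$ is a nowhere zero vector field along $\gamma$ such that $\gamma'=cu$ for some function $c$. A curve with such a field of directions is called {\it directed}. Removing the torsion of $\nabla$ does not change the geodesics, so we take $\nabla$ to be torsion free.

The basic invariant of $\gamma$ at a point is its {\it $\nabla$-type} $\aaa=(a_1,\dots,a_m)$. The number $a_i$ is the least $j$ for which $\nabla\gamma=\gamma',\nabla^2\gamma,\dots,\nabla^j\gamma$ span a space of dimension $i$.

For curves in projective space, the relation between the type and the singularity of the tangent surface was studied by Cleave \cite{Cleave}, Mond \cite{Mond}, Shcherbak \cite{Shcherbak} and Ishikawa \cite{I95}\cite{I12}\cite{I21}. For arbitrary connections, Ishikawa and Yamashita \cite{IY}\cite{IY1}\cite{IY2} proved that each of the types
$$
(1,2,3,*),\quad (1,2,4),\quad (2,3,4),\quad (2,3,4,5,*)
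$$
determines the singularity, and deduced the classification for a single generic directed curve. Here and below $*$ stands for an arbitrary, possibly empty, continuation. How far the flat classifications persist in curved spaces is asked in \cite{I18}.

\medskip

In this paper we find, in every dimension, all the types which determine the singularity. As an application we extend the generic classification to one-parameter families. The main theorems are the following two.

\begin{Th}\label{genericity}
{\rm (Genericity: One-parameter families of directed curves)}
Let $\nabla$ be any affine connection on $M$. In a generic one-parameter family of directed curves, the germ of the $\nabla$-tangent surface at any point of any curve is diffeomorphic to one of the following.

{\rm (1)} For $m=3$: the cuspidal edge, the folded umbrella, the cuspidal $S_1^{\pm}$, the Mond surface, the swallowtail, the folded pleat, the cuspidal swallowtail.

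{\rm (2)} For $m=4$: the cuspidal edge, the open folded umbrella, the open swallowtail, the unfurled swallowtail, the germ $T_{(3,4,5,6)}$.

{\rm (3)} For $m\geq5$: the cuspidal edge, the open swallowtail, the germ $T_{(3,4,5,6,7)}$.
\end{Th}

\begin{Th}\label{characterization}
{\rm (Characterization: The complete list of determinative types)}
Let $\aaa=(a_1,\dots,a_m)$, $m\geq3$, be a strictly increasing sequence of positive integers. The following conditions are equivalent.

{\rm (1)} For every torsion free affine connection $\nabla$ and every curve $\gamma$ of $\nabla$-type $\aaa$ at $t_0$, the germ of $\Tan(\gamma)$ at $(t_0,0)$ is diffeomorphic to the flat tangent surface $T_{\aaa}$ of $(t^{a_1},\dots,t^{a_m})$.

{\rm (2)} The same holds for the Levi-Civita connections of Riemannian metrics.

{\rm (3)} The sequence $\aaa$ belongs to the following list.
\begin{itemize}
\item[\rm (I)] $(n,N,N+1,\dots,2N-1,*)$, where $n<N\leq 2n$.
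\item[\rm (II)] $a_1=n\geq3$, and all integers from $n$ to $2n+1$ occur in $\aaa$ except for exactly one, $g\geq n+2$. Moreover $2n+3$ occurs if $g=n+3$, and both $2n+2$ and $2n+3$ occur if $g=n+2$.
\item[\rm (III)] $(3,4,5,7,*)$, where neither $8$ nor $9$ occurs.
\item[\rm (IV)] $(1,2,4)$, $(1,3,4)$, $(2,3,4)$, $(2,3,5)$, $(3,4,5)$, $(2,3,5,6)$.
\end{itemize}
\end{Th}

Thus there are exactly six such types for $m=3$. For $m=4$ they are $(1,2,3,a_4)$, $(2,3,4,5)$, $(2,3,5,6)$, $(3,4,5,6)$ and $(3,4,5,7)$. The meaning of genericity is given in \S\ref{sec-generic}. Continuous moduli appear in the next codimension, which is reached by two-parameter families (Example \ref{modulus}).

\medskip

Two map-germs are called {\it diffeomorphic} if they agree after changes of coordinates in the source and the target. With $n=a_1$, we have
$$
T_{\aaa}(t,s)=\Bigl(t^{a_i}+\frac{a_i}{n}\,s\,t^{a_i-n}\Bigr)_{1\leq i\leq m}.
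$$
We append zero components when the ambient dimension is larger. The names used above refer to $T_{\aaa}$ for the following $\aaa$.
\begin{center}
\begin{tabular}{ll|ll}
cuspidal edge & $(1,2,3)$ & cuspidal swallowtail & $(3,4,5)$\\
folded umbrella & $(1,2,4)$ & open folded umbrella & $(1,2,4,5)$\\
Mond surface & $(1,3,4)$ & open swallowtail & $(2,3,4,5)$\\
swallowtail & $(2,3,4)$ & unfurled swallowtail & $(2,3,4,7)$\\
folded pleat & $(2,3,5)$ & &
\end{tabular}
\end{center}
The {\it cuspidal $S_1^\pm$} is the germ $(x,z)\mapsto(x,z^2,z^3(x^2\pm z^2))$ (see \cite{Saji}).

\medskip

In flat three-space, the types found in \cite{I95} to determine the singularity are $(1,2,a_3)$, $(1,3,4)$, $(1,3,5)$, $(2,3,4)$ and $(3,4,5)$. Further flat results include $(1,2,4,5,*)$, $(1,3,4,5,*)$ and $(1,3,4,6)$ in \cite{I12}, and $(3,4,5,6)$ in \cite{I21}, where the unfurled swallowtail also appears. Theorem \ref{characterization} shows that curvature destroys the determinacy of $(1,2,a_3)$ for $a_3\geq5$, and of $(1,3,5)$, $(1,2,4,5,*)$, $(1,3,4,5,*)$ and $(1,3,4,6)$.

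At one point our result disagrees with the literature. The type $(2,3,5)$ is absent from the list of \cite{I95}. It is stated in \cite[\S3]{I21}, following \cite{IMT}, that this type gives two classes, the generic and the non-generic folded pleat. We find that these two germs are diffeomorphic. Remark \ref{pleat} records the relevant identities. None of the flat classification results is used in our proofs.

We work in the ramification module, which is due to Ishikawa, and the family (I) corresponds to his versal openings (\cite{I12}, see also \cite{I18}). We combine it with the usual weight filtration and homotopy method of singularity theory. The geometric input is that curvature first enters the tangent surface in weight $a_2+2a_1$, through one explicit polynomial.

\medskip

In \S\ref{sec-module} we collect the algebra, and in \S\ref{sec-curvature} we compute the curvature term. In \S\ref{sec-criteria} we give a criterion for determinacy and two obstructions. Theorem \ref{characterization} is proved in \S\ref{sec-suff} and \S\ref{sec-nec}, and Theorem \ref{genericity} in \S\ref{sec-generic}. In \S\ref{sec-torsionless} we determine all singularities of tangent surfaces to torsionless curves, a problem posed at the end of \cite{IY}.

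All manifolds and mappings are of class $C^\infty$.

\section{Ramification module and weights}\label{sec-module}

Fix integers $1\leq n<N$ and put $k=N-n$. Let $\cE$ be the ring of function-germs at the origin of the $(x,t)$-plane. Set
$$
s=x-t^n,\qquad \lambda=t^{k-1}s,\qquad \cJ=\cE\,dx+\cE\,\lambda\,dt .
$$
The {\it ramification module} is the algebra
$$
\cR=\{h\in\cE\mid dh\in\cJ\}=\{h\in\cE\mid h_t\in\lambda\cE\}.
$$
For $a\geq n$ put
$$
H_a=t^a+\frac an\,t^{a-n}s,\qquad\mbox{so that}\qquad \pa_tH_a=\frac{a(a-n)}{n}\,t^{a-n-1}s .
$$
Then $H_n=x$. For $a\geq N$ we have $H_a\in\cR$ and $H_a(0,t)\neq0$. In these coordinates $T_{\aaa}=(H_{a_1},\dots,H_{a_m})$.

Give $x$ the weight $n$ and $t$ the weight $1$. Let $F_b$ be the ideal of germs whose Taylor series have only terms of weight $\geq b$. Put $\cR_{\geq b}=\cR\cap F_b$, and let $\cR_b$ be the space of polynomials in $\cR$ which are homogeneous of weight $b$. The homogeneous parts of an element of $\cR$ lie in $\cR$.

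A basis of $\cR_b$ consists of the $x^jH_a$ with $a\geq N$ and $jn+a=b$, together with $x^{b/n}$ if $n$ divides $b$. Hence $\cR_b=x\cR_{b-n}$ for $0<b<N$, and
\begin{equation}\label{step}
\cR_b=x\cR_{b-n}+\R h\qquad\mbox{for any $h\in\cR_b$ with $h(0,t)\neq0$.}
\end{equation}
With $P_b=t^{b-2n}s^2/n^2$, we have
\begin{equation}\label{product}
H_aH_{a'}=H_{a+a'}+aa'P_{a+a'} .
\end{equation}

\begin{Lem}\label{degree}
Let $S$ be a set of integers $\geq n$, and let $b\geq n$, $b\notin S$. Suppose that distinct partitions of $b$ into elements of $S$ have distinct numbers of parts. Then $H_b$ is not a polynomial in the $H_a$, $a\in S$.
\end{Lem}

\begin{proof}
The products of weight $b$ have distinct degrees $\geq2$ in $x$, while $H_b$ has degree $1$.
\end{proof}

\begin{Lem}\label{finite}
Let $Y\in\cR$ and $Y\equiv H_N \bmod F_{N+1}$.

{\rm (1)} $\cR_{\geq b}=x\cR_{\geq b-n}+Y\cR_{\geq b-N}$ for $b\geq2N$.

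{\rm (2)} Each $\cR_{\geq b}$ is finitely generated over the ring of smooth functions of $(x,Y)$.

\noindent
The same holds if all germs depend on an additional parameter of weight $0$.
\end{Lem}

\begin{proof}
(1) Let $h\in\cR_{\geq b}$. Write $h(0,t)=Y(0,t)\phi(t)$, where $\phi$ is divisible by $t^{b-N}$. Since $b-N\geq N$, the germ
$$
h_1=-\int_0^t(x-r^n)\,r^{-n}\phi'(r)\,dr
$$
lies in $\cR_{\geq b-N}$, and $h_1(0,t)=\phi(t)$. So $h-Yh_1=xh_2$ with $h_2\in F_{b-n}$. As $x\,\pa_th_2$ is divisible by $t^{k-1}$ and vanishes on $s=0$, the same is true of $\pa_th_2$. Thus $h_2\in\cR$.

(2) Let $\cR'=\{h\in\cR\mid h(x,0)=0\}$. Then $\cR/\cR'\cong\cE/t\cE$. Any $h\in\cR'$ is divisible by $t^k$, and $y(t)=h(t^n,t)$ satisfies $y'=nt^{n-1}h_x(t^n,t)$. Hence $y$ is divisible by $t^N$. Every such $y$ is attained, by $h=y+sy'/(nt^{n-1})$, and $y=0$ if and only if $h\in t^ks^2\cE$.

Thus the successive quotients of $\cR\supset\cR'\supset t^ks^2\cE\supset0$ are isomorphic to cyclic $\cE$-modules. The germ $(x,Y)$ is finite, so they are finitely generated by the Malgrange preparation theorem \cite{GG}. Therefore so is $\cR$.

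Finally, $(x,Y)^b\cR$ is a finitely generated submodule of $\cR_{\geq b}$, and by (1) it contains $\cR_{\geq b'}$ for large $b'$. Adding bases of $\cR_b,\dots,\cR_{b'}$ gives generators of $\cR_{\geq b}$.

A parameter changes nothing in these arguments.
\end{proof}

Let $D_w$ be the space of polynomial vector fields which are homogeneous of weight $w$ and preserve $\cR$. A field $\xi$ preserves $\cR$ as soon as $\xi x,\xi H_N\in\cR$, because its Lie derivative then preserves $\cJ=\cE dx+\cE dH_N$. In particular $\beta\pa_t$ preserves $\cR$ if and only if $\beta\lambda_t\in\lambda\cE$, that is,
\begin{equation}\label{vertical}
\beta\in s\cE\quad(k=1),\qquad\qquad \beta\in ts\cE\quad(k\geq2).
\end{equation}
For $k=1$ we shall use the fields
$$
L_w=nH_{n+w}\pa_x+t^{w+1}\pa_t\quad(w\geq1),\qquad Z_w=t^{w-n+1}s\,\pa_t\quad(w\geq n-1).
$$
They belong to $D_w$, since direct calculation gives
\begin{equation}\label{LZ}
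L_wH_a=aH_{a+w},\qquad Z_wH_a=na(a-n)P_{a+w}.
\end{equation}

\section{Tangent surface and curvature}\label{sec-curvature}

Let $\gamma:(\R,0)\to M$ be a curve. Choose a frame $\ee_1,\dots,\ee_m$ at $\gamma(0)$ and extend it to a parallel frame along $\gamma$. The {\it development} of $\gamma$ is the curve $\delta:(\R,0)\to(\R^m,0)$ whose derivative consists of the components of $\gamma'$ in this frame. The components of $\nabla^j\gamma$ are then $\delta^{(j)}$, so the $\nabla$-type of $\gamma$ is the ordinary type of $\delta$. Conversely, any $\delta$ and any initial frame determine a curve $\gamma$, by an ordinary differential equation on the frame bundle.

Suppose that $a_1=n$ and $a_2=N$ are finite. We choose the frame so that
$$
\delta_1=t^n+\cdots,\qquad\delta_2=t^N+\cdots,\qquad\delta_i=O(t^{N+1})\quad(i\geq3).
$$
If all $a_i$ are finite, the choice $\ee_i=(\nabla^{a_i}\gamma)(0)/a_i!$ gives $\delta_i=t^{a_i}+\cdots$ for every $i$.

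Take coordinates $(x,y_2,\dots,y_m)$ centered at $\gamma(0)$, with coordinate frame $(\ee_i)$ at the origin, such that the Christoffel symbols vanish on the $x$-axis. Fermi coordinates have this property. They are given by $\exp_{\alpha(x)}\sum y_i\ee_i(x)$, where $\alpha$ is the geodesic with initial velocity $\ee_1$ and the $\ee_i(x)$ are parallel along $\alpha$. After a change of parameter $t\mapsto t+O(t^2)$ we have $\gamma(t)=(t^n,y(t))$.

\begin{Prop}\label{normal}
Let $\ell\geq0$. Suppose that the Christoffel symbols lie in the ideal $\mathfrak m^\ell\cdot(y_2,\dots,y_m)$, where $\mathfrak m$ is the maximal ideal. (For $\ell=0$ this always holds.) Let $\kappa_i$ be the coefficient of $x^\ell y_2$ in $-\Gamma^i_{11}$, and put $e=N+(\ell+2)n$. Then $\Tan(\gamma)$ is right equivalent to a germ $(x,Y_2,\dots,Y_m)$ with $Y_i\in\cR$ and
$$
Y_i\equiv\delta_i+\frac{s\,\delta_i'}{nt^{n-1}}+\kappa_iK_\ell \mod F_{e+1},
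$$
where
$$
K_\ell=\frac{Nk}{n}\int_0^tr^{k-1}\int_{r^n}^x(x-z)\,z^\ell\,(z-r^n)\,dz\,dr\ \in\ \cR_e .
$$
\end{Prop}

Note that $K_\ell(0,t)\neq0$, and that $K_0=\frac{Nk}{6n}\int_0^tr^{k-1}(x-r^n)^3dr$.

\begin{proof}
Let $\Pi(t)$ be the matrix of the parallel frame, so that
\begin{equation}\label{frame}
\gamma'=\Pi\delta',\qquad \Pi'=-\Gamma(\gamma',\Pi),\qquad\Pi(0)=I .
\end{equation}
If $y=O(t^j)$, then $\Pi=I+O(t^{j+n})$ and $\gamma=\delta+O(t^{j+2n})$. By induction $y=O(t^N)$. The hypothesis on $\Gamma$ now gives
\begin{equation}\label{estimate}
\Pi=I+O(t^{e-n}),\qquad\gamma=\delta+O(t^e).
\end{equation}

Geodesics written as graphs over the $x$-axis satisfy $d^2y/dx^2=G(x,y,dy/dx)$, where
$$
G^i(x,y,p)=-\Gamma^i(u,u)+p_i\Gamma^1(u,u),\qquad u=(1,p).
$$
Put $p(t)=y'(t)/(nt^{n-1})=O(t^k)$. Let $Y(x,t)$ be the solution with $Y=y(t)$ and $Y_x=p(t)$ at $x=t^n$. Then $(x,Y)$ is right equivalent to $\Tan(\gamma)$, and $Y(x,0)=0$.

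Differentiating the initial conditions, we find that $Y_t=0$ and $Y_{tx}=q(t)$ at $x=t^n$, where
$$
q_i=p_i'-nt^{n-1}G^i=(\nabla_tu)^i-p_i(\nabla_tu)^1 .
$$
Put $\omega=\Pi^{-1}u=\delta'/(nt^{n-1})$. Then $\nabla_tu=\Pi\omega'$ and $\omega_1=1+O(t^{e-n})$. Hence \eqref{estimate} gives
\begin{equation}\label{q}
q_i=\omega_i'+O(t^{e-n}),\qquad q=\frac{Nk}{n}t^{k-1}\ee_2+O(t^k).
\end{equation}

By the linearized equation we have $Y_t=\Psi q$, where the matrix $\Psi$ satisfies
$$
\Psi(x,t)=sI+\int_{t^n}^x(x-z)\,(G_y\Psi+G_p\Psi_x)(z,t)\,dz .
$$
In particular $Y_t$ is divisible by $\lambda$. So $Y_i\in\cR_{\geq N}$ and $\pa_xY_i\in F_k$. Along $(x,Y,Y_x)$ we therefore have
$$
G_p\equiv0\bmod F_{N+\ell n},\qquad G_y\equiv x^\ell C\bmod F_{\ell n+1},
$$
where $C$ is a constant matrix with $C\ee_2=(\kappa_i)$. The integral operator above raises weights by $2n$. Hence
$$
\Psi\equiv sI+C\int_{t^n}^x(x-z)z^\ell(z-t^n)\,dz\mod F_{(\ell+3)n+1}.
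$$
Together with \eqref{q} this gives $\pa_tY_i\equiv s\omega_i'+\kappa_i\pa_tK_\ell \bmod F_e$. Since $s\omega_i'=\pa_t(\delta_i+s\omega_i)$, integration in $t$ completes the proof.
\end{proof}

The next lemma is needed only for Theorem \ref{genericity}.

\begin{Lem}\label{top}
Let $b>N$. If the initial frame is kept and $\delta$ is changed by $\theta t^b\ee_m+O(t^{b+1})$, then $Y$ is changed by $\theta H_b\ee_m$ modulo $F_{b+1}$.
\end{Lem}

\begin{proof}
By \eqref{frame}, $\Pi$ changes by $O(t^b)$ and $\gamma$ changes by $\theta t^b\ee_m+O(t^{b+1})$. The parameter in which $x\circ\gamma=t^n$ changes by $O(t^{b+2-n})$, and this affects $y$ only by $O(t^{b+1})$. Now use
$$
Y=y+sp+\int_{t^n}^x(x-z)\,G(z,Y,Y_x)\,dz .
$$
The term $y+sp$ changes by $\theta H_b\ee_m$ modulo $F_{b+1}$. If the change of $Y$ lies in $F_j$, then that of the integral lies in $F_{j+n}$. The result follows by induction on $j$.
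\end{proof}

\section{Criteria for determinacy}\label{sec-criteria}

We call a germ $f=(x,Y_2,\dots,Y_m):(\R^2,0)\to(\R^m,0)$ {\it prepared} if all $Y_i\in\cR$ and $Y_2\equiv H_N\bmod F_{N+1}$. The germs in Proposition \ref{normal} are prepared.

\begin{Lem}\label{trivial}
Let $f_0=(h_1,\dots,h_m)$ with $h_i\in\cR_{d_i}$, $d_i\geq1$, $h_1=x$ and $h_2=H_N$. The other $h_i$ may be zero. Let $B$ be the graded algebra generated by the $h_i$, and put $Q_b=\cR_b/B_b$. Suppose that
\begin{equation}\label{onto}
D_w\longrightarrow\bigoplus_{i=1}^mQ_{d_i+w},\qquad\xi\longmapsto(\xi h_i)_i,
\end{equation}
is surjective for every $w\geq1$. Then every prepared germ $f$ with $f_i-h_i\in\cR_{\geq d_i+1}$ for all $i$ is diffeomorphic to $f_0$.
\end{Lem}

\begin{proof}
Put $f_\tau=f_0+\tau(f-f_0)$. Fix $\tau_0\in[0,1]$, and let all germs depend on $\tau$ near $\tau_0$. By Lemma \ref{finite}\,(2), $\Theta=\bigoplus_i\cR_{\geq d_i+1}$ is a finitely generated module, via $(f_\tau,\tau)$, over the local ring of germs on $(\R^m\times\R,(0,\tau_0))$.

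Give the target coordinates the weights $d_i$. Let $\Theta'\subset\Theta$ be the submodule of all $\xi f_\tau+\eta(f_\tau,\tau)$ of the following form. The field $\xi$ is an $\cR$-linear combination of elements of the $D_w$, $w\geq1$, and $\eta_i$ lies in the ideal generated by the monomials of weight $>d_i$.

By hypothesis, any $\zeta\in\bigoplus_i\cR_{d_i+w}$ equals $\xi f_0+\eta(f_0)$, with $\xi\in D_w$ and $\eta_i$ homogeneous of weight $d_i+w$. So any multiple $\phi(\tau)\zeta$ lies in $\Theta'+\bigoplus_i\cR_{\geq d_i+w+1}$. By induction, $\Theta=\Theta'+(\cR_{\geq b})^m$ for all large $b$. Lemma \ref{finite}\,(1) and Nakayama's lemma give $\Theta=\Theta'$.

Thus $\pa_\tau f_\tau=\xi f_\tau+\eta(f_\tau,\tau)$, with $\xi$ and $\eta$ vanishing at the origins. Integrating these fields shows that the diffeomorphism class of $f_\tau$ is locally constant in $\tau$.
\end{proof}

For a prepared germ $f$, let $A(f)\subset\cR$ be the algebra of smooth functions of $f$. Let $\gr_bA(f)\subset\cR_b$ be the space of weight $b$ parts of the elements of $A(f)\cap F_b$.

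\begin{Lem}\label{invariant}
Let $f,f'$ be prepared germs which are diffeomorphic, by a diffeomorphism $\sigma$ of the source. Then $\sigma$ preserves every $F_b$, and its leading part $\sigma_0$ multiplies $x$ and $\lambda$ by non-zero constants. Moreover:

{\rm (1)} $\gr_bA(f)$ vanishes on $x=0$ if and only if $\gr_bA(f')$ does.

{\rm (2)} If $n\geq2$ or $N\geq4$, then $\sigma_0(x,t)=(c^nx,ct)$ for some $c\neq0$, and $\gr_bA(f)=\gr_bA(f')$.
\end{Lem}

\begin{proof}
We have $\sigma^*A(f')=A(f)$. The differentials of the components of a prepared germ generate $\cJ$. So $\sigma$ preserves $\cJ$, and hence also $\cR$ and the ideal $\lambda\cE$.

In particular $x\circ\sigma\in\R x+F_{n+1}$, and clearly $t\circ\sigma\in F_1$. The same holds for $\sigma^{-1}$. This proves the first assertion, and shows that $\sigma_0^*\gr_bA(f')=\gr_bA(f)$. Now (1) follows.

In (2), $t\circ\sigma_0$ is a multiple of $t$. For $n\geq2$ this is forced by its weight. For $n=1$ and $k\geq3$ it holds because $t$ is the only multiple factor of $\lambda$. Then $x-t^n$ is also multiplied by a constant, which gives the form of $\sigma_0$.
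\end{proof}

In the next two lemmas $\aaa$ is a type with $a_1=n$ and $a_2=N$. We write $S=\{a_1,\dots,a_m\}$, and we denote by $A^0$ the graded algebra generated by the $H_a$, $a\in S$.

\begin{Lem}\label{flat}
Suppose that $\aaa$ satisfies condition {\rm (2)} of Theorem \ref{characterization}, and that $n\geq2$ or $N\geq4$. Let $w\in\{1,2\}$ and $a'\in S\setminus\{n\}$. Then there is $\xi\in D_w$ such that
$$
\xi H_{a'}+H_{a'+w}\in A^0,\qquad \xi H_a\in A^0\quad(a\in S,\ a\neq a').
$$
\end{Lem}

\begin{proof}
Replace the component $H_{a'}$ of $T_{\aaa}$ by $H_{a'}+H_{a'+w}$. The result $f$ is the tangent surface of a curve of type $\aaa$ in Euclidean space. So $\sigma^*A(f)=A(T_{\aaa})$ for some $\sigma$. By Lemma \ref{invariant}\,(2), after composing with a scaling we may assume that $\sigma_0$ is the identity.

On formal power series we can then write $\sigma^*=\exp(\xi_1+\xi_2+\cdots)$, with derivations $\xi_j$ of weight $j$. Since $\log\sigma^*$ preserves $\prod_b\cR_b$, we have $\xi_j\in D_j$.

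All homogeneous parts of the components of $f\circ\sigma$ lie in $A^0$. For $w=1$ this gives the assertion with $\xi=\xi_1$. For $w=2$ it first gives $\xi_1A^0\subset A^0$, and so $\xi_1^2H_a\in A^0$. The next weight then gives the assertion with $\xi=\xi_2$.
\end{proof}

\begin{Lem}\label{curved}
Let $\ell\geq0$ and $e=N+(\ell+2)n$, and suppose that $a_m\geq e$. Let $B$ be the algebra generated by the $H_a$ with $a\in S$, $a<e$. Then condition {\rm (2)} of Theorem \ref{characterization} fails in each of the following cases:

{\rm (i)} $B_e$ vanishes on $x=0$;

{\rm (ii)} $n\geq2$ and $K_\ell\notin B_e$.
\end{Lem}

\begin{proof}
Let $i\geq3$ be the least index with $a_i\geq e$. For $c\in\R$, consider near the origin the Riemannian metric
$$
(1+2c\,x^\ell y_2y_i)\,dx^2+dy_2^2+\dots+dy_m^2 .
$$
It satisfies the hypothesis of Proposition \ref{normal}, with $\kappa_i=c$ and all other $\kappa_j=0$.

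Take the curve with development $(t^{a_1},\dots,t^{a_m})$. By \eqref{estimate}, the change of parameter is $t\mapsto t+O(t^{e-n+1})$, which alters $\delta_2,\dots,\delta_m$ only by $O(t^{e+1})$. So its tangent surface $f_c$ satisfies
$$
\gr_eA(f_c)=B_e+\R(\varepsilon H_e+cK_\ell),
$$
where $\varepsilon=1$ if $a_i=e$, and $\varepsilon=0$ otherwise.

In case (i), this space vanishes on $x=0$ for exactly one value of $c$. In case (ii), it depends on $c$. Indeed, otherwise it would be spanned modulo $B_e$ by $K_\ell$, and then it would reduce to $B_e$ for some $c$. In both cases Lemma \ref{invariant} shows that the $f_c$ are not all diffeomorphic.
\end{proof}

\section{Proof of the characterization theorem: sufficiency}\label{sec-suff}

In Theorem \ref{characterization}, (1) clearly implies (2). We now show that (3) implies (1).

Put $e=N+2n$. Set $h_i=H_{a_i}$, $d_i=a_i$ if $a_i<e$, and $h_i=0$, $d_i=e-1$ otherwise. By Proposition \ref{normal}, the tangent surface to any curve of type $\aaa$ is a perturbation of $f_0=(h_i)$ of the kind allowed in Lemma \ref{trivial}.

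We make an exception for $(1,2,4)$. There $K_0=(x^4-s^4)/12$ is a polynomial in $x$ and $H_2=x^2-s^2$. So the term $\kappa_3K_0$ can be removed by a change of target coordinates, and we take $h_3=H_4$, $d_3=4$.

Since $T_{\aaa}$ is itself one of the tangent surfaces in question, it remains only to prove that \eqref{onto} is surjective.

\medskip\noindent
{\it The family {\rm (I)}.}
We have $2N-1<e$. Every $b\geq N$ is a sum of integers from $[N,2N-1]$, so $B_b$ does not vanish on $x=0$. By \eqref{step} and induction, all $Q_b$ are zero.

\medskip\noindent
{\it The family {\rm (II)}.}
The entries required in (II) are less than $e=3n+1$. Every $b>n$ other than $g$ is a sum of such entries different from $n$. To see this it suffices to treat $2n+2\leq b\leq3n+2$. There $b=(n+1)+(b-n-1)$ works unless $b=n+1+g$. In that case we use $(n+2)+(g-1)$ if $g\geq n+3$, and the entry $2n+3$ if $g=n+2$.

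Next, by \eqref{product}, $xH_g$ lies in the plane spanned by $H_{g+n}$ and $P_{g+n}$. This plane is contained in $B$. Indeed, it is spanned by $H_{n+1}H_{g-1}$ together with $H_{n+2}H_{g-2}$ if $g\geq n+4$, or together with $H_{g+n}$ if $g\leq n+3$.

By \eqref{step} and induction, $Q_g$ is spanned by $H_g$, and $Q_b=0$ for $b\neq g$. So the target of \eqref{onto} has at most one non-zero summand. It is reached by $L_w$, by \eqref{LZ}.

\medskip\noindent
{\it The family {\rm (III)}.}
Here $e=10$, and $B$ is generated by $x,H_4,H_5,H_7$. The products $x^4$, $xH_4H_5$, $H_4^3$, $H_5H_7$ are linearly independent, since their degrees in $x$ are $4,3,3,2$ and $H_5$ does not divide $H_4^3$. So they span $\cR_{12}$. Now \eqref{step} and Lemma \ref{degree} show that the only non-zero $Q_b$ are $Q_6=\R H_6$ and $Q_9=\R H_9$.

For $w\neq2$ the target of \eqref{onto} has at most one non-zero summand, and $L_w$ reaches it. For $w=2$ there are two, belonging to $H_4$ and $H_7$. By \eqref{product}, $P_6\equiv-H_6/9$ and $P_9\equiv-H_9/20$ modulo $B$. Hence
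$$
L_2\mapsto(4H_6,\,7H_9),\qquad Z_2\mapsto(-\tfrac43H_6,\,-\tfrac{21}5H_9),
$$
and these are linearly independent.

\medskip\noindent
{\it The type $(2,3,5,6)$.}
The space $\cR_6$ is spanned by $x^3,H_3^2,H_6$. So $xH_4\in B$, and therefore $x\cR_7=x^2\cR_5+\R xH_3H_4\subset B$. By \eqref{step} and Lemma \ref{degree}, the only non-zero $Q_b$ are $Q_4=\R H_4$ and $Q_7=\R H_7$. We have $P_4\equiv-H_4/4$ and $P_7\equiv-H_7/10$.

Two non-zero summands occur only for $w=1$, belonging to $H_3,H_6$, and for $w=2$, belonging to $x,H_5$. In these cases
\begin{align*}
L_1&\mapsto(3H_4,\,6H_7),& Z_1&\mapsto(-\tfrac32H_4,\,-\tfrac{24}5H_7),\\
L_2&\mapsto(2H_4,\,5H_7),& Z_2&\mapsto(0,\,-3H_7).
\end{align*}
Both pairs are linearly independent. For the other $w$ the field $L_w$ suffices.

\medskip\noindent
{\it The five types in {\rm (IV)} with $m=3$.}
Put $a=a_3$ and $p=\pa_xH_N$. We have $dH_a=\alpha\,dx+\beta\,dH_N$ with
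$$
\alpha=-\frac{a(a-N)}{nk}\,t^{a-n},\qquad\beta=\frac{a(a-n)}{Nk}\,t^{a-N},\qquad\alpha_t=-p\beta_t .
$$
We claim that $V=B+B\alpha+B\beta$ contains all homogeneous polynomials of weight $>a$. For one weight in each residue class modulo $n$, the following table gives elements of $V$ which span all polynomials of that weight.
$$
\begin{array}{c|l}
(1,2,4)& \{x^2,\,H_2,\,t^2\}\\
(1,3,4)& \{x^3,\,x^2t,\,H_3,\,t^3\}\\
(2,3,4)& \{1\},\quad\{t\}\\
(2,3,5)& \{H_3,\,t^3\},\quad\{x^3,\,x^2t^2,\,t^3H_3,\,H_3^2\}\\
(3,4,5)& \{t\},\quad\{t^2\},\quad\{x^2,\,t^2H_4,\,tH_5\}
\end{array}
$$
Each larger weight $b$ in the same residue class has the form $j+iN+i'a$, with $j\in\{0,a-N,a-n\}$ and $i,i'\geq0$. So $V$ contains an element of weight $b$ which does not vanish on $x=0$. Since $xV\subset V$, the claim follows by induction.

Now let $\zeta\in\bigoplus_i\cR_{a_i+w}$. By the claim, after subtracting an element of $\bigoplus_iB_{a_i+w}$ we may assume that $\zeta_3=\alpha\zeta_1+\beta\zeta_2$. Differentiation in $t$ shows that $\lambda$ divides $\beta_t(\zeta_2-p\zeta_1)$. For $(1,3,4)$, $\beta_t$ is a non-zero constant. For the other four types, $\lambda=s$ is prime to $\beta_t$. Hence
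$$
\xi=\zeta_1\pa_x+\frac{\zeta_2-p\zeta_1}{\pa_tH_N}\,\pa_t
$$
is a polynomial field. It satisfies $\xi f_0=\zeta$, and so it lies in $D_w$. This completes the proof that (3) implies (1). \qed

\begin{Rem}\label{pleat}
The generic folded pleat is given in \cite{I21} by
$$
(u,\ t^3+ut+\tfrac34t^4+\tfrac12ut^2,\ \tfrac35t^5+\tfrac13ut^3+\tfrac12t^6+\tfrac14ut^4).
$$
Putting $u=-3x$ and rescaling the target, we obtain $(x,H_3+\frac38H_4,H_5+\frac58H_6)$ with $n=2$. By the proof above, this germ is diffeomorphic to $(x,H_3,H_5)$. That both deformations of weight one are trivial can be checked directly. With $\xi=(3xt-t^3)\pa_x+(2x-t^2)\pa_t$ we have
\begin{align*}
\xi(x,H_3,H_5)&=(2H_3,\ 3x^2,\ \tfrac{20}3H_3^2-\tfrac53H_6),\\
L_1(x,H_3,H_5)&=(2H_3,\ 3H_4,\ 5H_6).
\end{align*}
\end{Rem}

\section{Proof of the characterization theorem: necessity}\label{sec-nec}

Assume condition (2) of Theorem \ref{characterization}. We show that $\aaa$ is in the list. Lemma \ref{curved} is used with $\ell=0$ unless we say otherwise.

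If $N>2n$, then $e=N+2n<2N$, so every product of weight $e$ has the factor $x$. Hence Lemma \ref{curved}\,(i) gives
\begin{equation}\label{bound}
a_m<N+2n\qquad\mbox{if }N>2n .
\end{equation}

\medskip\noindent
{\it The case $n=1$, $N=2$.}
If $\aaa$ is neither $(1,2,3,*)$ nor $(1,2,4)$, then $3\notin S$ and $a_m\geq5$. Take $\ell=1$ and $e=5$. The only generator of $B$ of odd weight is $x$, so Lemma \ref{curved}\,(i) excludes $\aaa$.

\medskip\noindent
{\it The case $n=1$, $N\geq3$.}
By \eqref{bound}, $\aaa=(1,N,N+1)$. Suppose that $N\geq4$, and take $\xi$ from Lemma \ref{flat} with $w=2$ and $a'=N+1$. Then $\xi x\in\cR_3=\R x^3$. The field $x^2(x\pa_x+t\pa_t)$ lies in $D_2$ and preserves $A^0$. Subtracting a multiple of it, we may assume by \eqref{vertical} that $\xi=ts(c_1x+c_2t)\pa_t$.

The spaces $A^0_{N+2}$ and $A^0_{N+3}$ vanish on $x=0$, because $N+3<2N$. So $\xi H_N\in A^0$ forces $c_2=0$. But then $\xi H_{N+1}+H_{N+3}$ does not vanish on $x=0$, a contradiction. Thus $\aaa=(1,3,4)$.

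\medskip\noindent
{\it The case $n\geq2$, $k\geq2$.}
Here $\cR_{n+1}=0$, and $D_1=0$ by \eqref{vertical}. Lemma \ref{flat} gives $H_{a+1}\in A^0$ for all $a\in S\setminus\{n\}$. For $N\leq b<2N$, restriction to $x=0$ shows that $H_b\in A^0$ only if $b\in S$. Hence $N,\dots,2N-1\in S$. By \eqref{bound} we have $N\leq2n$, so $\aaa$ belongs to (I).

\medskip

From now on let $k=1$, and let $g\geq n+2$ be the least integer $>n$ which is not in $S$. If $g>2n+1$, then $\aaa$ belongs to (I). So assume that $g\leq2n+1$. By Lemma \ref{degree}, for $n\leq b\leq2n+1$ we have $H_b\in A^0$ only if $b\in S$.

\medskip\noindent
{\it The case $n\geq3$, $k=1$.}
Let $w\in\{1,2\}$ with $w\leq n-2$. Then $\cR_{n+w}=\R H_{n+w}$, and $D_w=\R L_w$ by \eqref{vertical}. We have $g-w\in S$ and $L_wH_{g-w}\notin A^0$. So the field of Lemma \ref{flat} is zero whenever $a'>g-w$. This proves
\begin{equation}\label{rule}
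H_{a+w}\in A^0\qquad\mbox{for all $a\in S$ with $a>g-w$,}
\end{equation}
for $w=1$, and also for $w=2$ if $n\geq4$.

Suppose first that $g=2n+1$ or $g+1\in S$. For $n\geq4$ this is automatic, by \eqref{rule} with $w=2$ and $a=g-1$. By \eqref{rule} with $w=1$, $g$ is then the only integer of $[n,2n+1]$ missing from $S$. There are three possibilities.
\begin{itemize}
\item If $g\geq n+4$, then $\aaa$ belongs to (II).
\item If $g=n+2$, then \eqref{rule} and Lemma \ref{degree} give first $2n+2\in S$ and then $2n+3\in S$. So $\aaa$ belongs to (II).
\item Let $g=n+3$. If $2n+3\in S$, then $\aaa$ belongs to (II). Otherwise $H_{2n+3}\notin A^0$ by Lemma \ref{degree}. Then \eqref{rule} gives $2n+2\notin S$, and it also gives $n=3$, since $2n+1\in S$. So $\aaa$ belongs to (III).
\end{itemize}

There remains the case $n=3$, $g\in\{5,6\}$, $g+1\notin S$. Then $6\notin S$, and at most one of $5,7$ is in $S$. Suppose that $\aaa\neq(3,4,5)$, so that $a_m\geq7$.

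If $a_m\leq9$, then $H_{a_m+1}\notin A^0$ by Lemma \ref{degree}, contrary to \eqref{rule}. If $a_m\geq10$, we apply Lemma \ref{curved} with $e=10$. For $g=5$, the space $B_{10}$ vanishes on $x=0$. For $g=6$, it is spanned by $x^2H_4$ and $H_5^2$. Modulo $x^2$, the polynomials $H_5^2$ and $K_0$ are non-zero multiples of $5xt^7-t^{10}$ and $30xt^7-7t^{10}$ respectively, so $K_0\notin B_{10}$. Both cases are excluded.

\medskip\noindent
{\it The case $n=2$, $k=1$.}
Suppose that $a_m\geq e=7$. If $g=4$, then $B_7$ vanishes on $x=0$. If $g=5$, then $B_7$ is spanned by $x^2H_3$ and $H_3H_4$. These vanish at $(x,t)=(1,\sqrt3)$, whereas
$$
4K_0=x^3t-x^2t^3+\tfrac35xt^5-\tfrac17t^7
$$
does not. Both cases are excluded by Lemma \ref{curved}. So $a_m\leq6$, and only $(2,3,4,6)$ and $(2,3,6)$ remain to be excluded.

For $(2,3,4,6)$, $H_6$ is a polynomial in $x,H_3,H_4$ by \eqref{step}. So the flat tangent surface $f=(x,H_3,H_4,H_6+H_7)$ has $H_7\in\gr_7A(f)$. But $H_7\notin A^0$ by Lemma \ref{degree}. This contradicts Lemma \ref{invariant}\,(2).

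For $(2,3,6)$, apply Lemma \ref{flat} with $w=1$ and $a'=6$. By \eqref{vertical}, $\xi=c_1L_1+c_2Z_1$. The polynomial $\xi H_3=3c_1H_4+6c_2P_4$ must be a multiple of $x^2=H_4+4P_4$, so $c_2=2c_1$. Then
$$
\xi H_6+H_7=(6c_1+1)H_7+96c_1P_7
$$
is non-zero and has degree at most $2$ in $x$. It does not lie in $A^0_7=\R x^2H_3$, a contradiction.

This completes the proof of Theorem \ref{characterization}. \qed

\section{Proof of the genericity theorem}\label{sec-generic}

Let $I$ and $\Lambda$ be compact intervals. A {\it one-parameter family of directed curves} is given by a map $\gamma:I\times\Lambda\to M$, a nowhere zero field $u$ along $\gamma$, and a function $c$ with $\pa_t\gamma=cu$. We give the space of families the $C^\infty$ topology. Theorem \ref{genericity} asserts that its conclusion holds on an open dense subset of this space.

A germ of a directed curve is determined by an initial frame, the function $c$, and the components $\omega$ of $u$ in the parallel frame. Its development satisfies $\delta'=c\omega$. Fix $r\geq m+6$, and let $X$ be the manifold of triples consisting of a frame of $M$, an $r$-jet of $c$, and an $r$-jet of $\omega$.

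If $c$ has order $j$ and a primitive of $\omega$ has type $(1,b_2,\dots,b_m)$, then the curve has type $(1+j,b_2+j,\dots,b_m+j)$. These jets form a submanifold of $X$ of codimension $j+\sum_i(b_i-i)$ (see \cite[\S11]{IY}, \cite{I12}). Outside a finite union of submanifolds of codimension $\geq3$, we therefore have only the following types.
$$
\begin{array}{c|l}
\mbox{codimension}&\mbox{types}\\ \hline
0&(1,\dots,m)\\
1&(1,\dots,m-1,m+1),\quad(2,\dots,m+1)\\
2&(1,\dots,m-1,m+2),\quad(1,\dots,m-2,m,m+1),\\
&(2,\dots,m,m+2),\quad(3,\dots,m+2)
\end{array}
$$
By Theorem \ref{characterization} and its proof, all of them give germs listed in Theorem \ref{genericity}, except possibly $(1,2,5)$, $(1,2,4,5)$ and $(2,3,4,6)$.

\begin{Prop}\label{three}
Let $\Sigma\subset X$ be the submanifold of type $(1,2,5)$, $(1,2,4,5)$ or $(2,3,4,6)$. Locally on $\Sigma$, outside at most two closed hypersurfaces, the tangent surface is diffeomorphic to the cuspidal $S_1^\pm$, the open folded umbrella or the unfurled swallowtail respectively.
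\end{Prop}

\begin{proof}
Put $b=5,5,7$ in the three cases. Locally on $\Sigma$, use the frame $\ee_i=(\nabla^{a_i}\gamma)(0)/a_i!$, $i<m$, completed by a vector $\ee_m$ with constant components in the given frame.

By Proposition \ref{normal}, $Y_m\in F_{b-1}$. Its part of weight $b-1$ is a multiple of $K_0$ in the first two cases, and of $H_6$ in the third. So this part is a polynomial in $x,H_2$, or in $x,H_3,H_4$, respectively. Subtracting the same polynomial in the components of $(x,Y)$, we arrange that
$$
Y_m\equiv h \mod F_{b+1},\qquad h\in\cR_b .
$$
In the second case we remove the term $\kappa_3K_0$ from $Y_3$ in the same way.

By Lemma \ref{top}, $h$ depends only on the point of $\Sigma$, and it does so smoothly. Replacing $\omega$ by $\omega+\theta t^{b-n}\ee_m$, for small $\theta$, keeps the type and the frame. By Lemma \ref{top} it adds to $h$ a non-zero constant times $\theta H_b$. So for any linear form $\rho$ on $\cR_b$ with $\rho(H_b)\neq0$, the equation $\rho(h)=0$ defines a hypersurface of $\Sigma$.

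In the second and third cases, the polynomials in $H_{a_1},H_{a_2},H_{a_3}$ form a hyperplane of $\cR_b$ which does not contain $H_b$. If $h$ lies outside this hyperplane, a further change of target coordinates makes $h=H_b$. Apply Lemma \ref{trivial} to $f_0=T_{(1,2,4,5)}$ or $f_0=T_{(2,3,4,7)}$. By \eqref{step} and \eqref{product}, the only non-zero quotient is $Q_3=\R H_3$ or $Q_5=\R H_5$ respectively. So the fields $L_w$ give the surjectivity of \eqref{onto}.

In the first case use $(x,s)$ as coordinates. Then $\cR=\{\phi\mid\phi_s(x,0)=0\}$, and the polynomials in $x,H_2$ are those which are even in $s$. So we may assume that $h=\alpha x^2s^3+\beta s^5$. The odd part of $H_5$ is $20x^2s^3+4s^5$. Hence $\alpha\beta\neq0$ outside two hypersurfaces.

Apply Lemma \ref{trivial} to $f_0=(x,H_2,h)$. The fields $\phi\,\pa_x$ with $\phi\in\cR$, and the multiples of $s\pa_s$, reach the first two summands of \eqref{onto}. In the third summand, every odd element is a combination of $h$ and $\pa_xh=2\alpha xs^3$ with even coefficients. An even multiple of $\pa_x$ contributes nothing to the first two summands. So \eqref{onto} is surjective, and $f_0$ is diffeomorphic to the cuspidal $S_1^\pm$.
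\end{proof}

\begin{proof}[Proof of Theorem \ref{genericity}]
Let $U\subset X$ be the interior of the set of jets all of whose representatives have a tangent surface in the list. Near a jet of a type in the table, every jet has the same type or a type of smaller codimension. Hence, by Proposition \ref{three}, $X\setminus U$ is contained in a countable union of submanifolds of codimension $\geq3$.

A family, together with a frame field parallel in $t$, defines a map $I\times\Lambda\to X$. The families for which such a map takes its values in $U$ form an open set, by compactness.

To prove density, we perturb $c$ and $\omega$ by polynomials in $t$ of degree $\leq r$. We also move the frames at an initial time $t_0$ by the flows of finitely many vector fields, which span the tangent spaces of the frame bundle at these frames. For small values of the perturbation parameter $\theta$, integration gives a family on $I\times\Lambda$ close to the original one.

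The resulting map of $I\times\Lambda\times\{\theta\}$ to $X$ is a submersion. Indeed, the polynomials vary the jets of $(c,\omega)$ arbitrarily, and for fixed $(c,\omega)$ the frame at time $t$ depends on the initial frame by a local diffeomorphism. Since $\dim(I\times\Lambda)=2$, Sard's theorem shows that for almost all $\theta$ the perturbed family avoids $X\setminus U$.
\end{proof}

\begin{Ex}\label{modulus}
Let $m=3$, and suppose that the curvature satisfies $R(v,u)u\notin\langle u,v\rangle$ for some tangent vectors $u,v$. Take a frame with $\ee_1=u$ and $\ee_2=v$. At the origin $R(\ee_2,\ee_1)\ee_1=\sum_i(\pa\Gamma^i_{11}/\pa y_2)\ee_i$, so $\kappa_3\neq0$. The curve with development $(t,t^3,ct^5)$, $c\neq0$, has a tangent surface $f_c$ with
$$
\gr_5A(f_c)=\langle x^5,\ x^2H_3,\ cH_5+\kappa_3K_0\rangle .
$$
These spaces are distinct, since $\lambda^{-1}\pa_t$ kills $x^5$ and sends $x^2H_3,H_5,K_0$ to non-zero multiples of $x^2,t^2,(x-t)^2$.

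In Lemma \ref{invariant}, $\sigma_0$ is now a scalar multiple of the identity or of $(x,t)\mapsto(x,x-t)$. So each diffeomorphism class contains at most two of the $f_c$. Thus the type $(1,3,5)$, which has codimension $3$, gives a continuum of classes for this single connection.
\end{Ex}

\section{Tangent surfaces to torsionless curves}\label{sec-torsionless}

Following \cite{IY}, a curve is called {\it torsionless} if, at every point, $\nabla\gamma$ and $\nabla^2\gamma$ span a plane containing $\nabla^3\gamma$. It is shown there that the tangent surface is a fold when $\nabla$ is projectively flat, and that the $(2,5)$-cuspidal edge occurs for one non-flat connection. The general answer is as follows.

\begin{Th}\label{torsionless}
A germ $(\R^2,0)\to(\R^m,0)$ is diffeomorphic to the tangent surface of a torsionless curve at a point of the curve, for some torsion free affine connection, if and only if it is diffeomorphic to
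$$
(x,z)\longmapsto\bigl(x,\ z^2,\ z^5g_3(x,z^2),\ \dots,\ z^5g_m(x,z^2)\bigr)
$$
for some function-germs $g_3,\dots,g_m$.
\end{Th}

\begin{proof}
We use the fact that every germ in $(x,z)$ can be written as $\alpha(x,z^2)+z\beta(x,z^2)$, by the preparation theorem.

Let $f=(x,Y)$ be the tangent surface of a torsionless curve, as in Proposition \ref{normal} with $n=k=1$. Then $Y_2=Y_2(x,x)-z^2$, where $z$ is $s$ times a unit. Moreover $\pa_zY_i=0$ on $z=0$. Removing even parts, we see that $f$ is diffeomorphic to a germ $(x,z^2,z^3\phi_3(x,z^2),\dots,z^3\phi_m(x,z^2))$.

If some $\phi_i(x_0,0)$ were non-zero, $f$ would be a cuspidal edge at $(x_0,0)$. But Proposition \ref{normal}, applied at that point, gives $Y_i\in F_4$ for $i\geq3$. So $\gr_3A(f)$ vanishes on $x=0$, whereas $H_3\in\gr_3A(T_{(1,2,3)})$. This contradicts Lemma \ref{invariant}\,(1). Hence all $\phi_i(x,0)$ vanish identically, which gives the stated form.

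Conversely, let the $g_i$ be given. Put $s=x-t$ and $h_i=s^5g_i(x,s^2)$. The given germ is diffeomorphic to $f(x,t)=(x,2xt-t^2,h_3,\dots,h_m)$. Differentiating with $t$ fixed, write
$$
\pa_x^2h_i=\alpha_i(x,s^2)+s\beta_i(x,s^2).
$$
The left side is divisible by $s^3$, so $\alpha_i(x,0)=\beta_i(x,0)=0$. With $v=x^2-y_2$, define a torsion free connection by
$$
\Gamma^i_{11}=-\alpha_i(x,v)-x\beta_i(x,v),\qquad\Gamma^i_{12}=\Gamma^i_{21}=\tfrac14\beta_i(x,v)\qquad(i\geq3),
$$
all other symbols being zero.

Its geodesics parametrized by $x$ are the solutions of $y_2''=0$ and $y_i''=\alpha_i+(x-\frac12y_2')\beta_i$. Along $f$ we have $v=s^2$ and $y_2'=2t$. So each curve $x\mapsto f(x,t)$ is a geodesic, and it is tangent at $x=t$ to $\gamma(t)=(t,t^2,0,\dots,0)$. The Christoffel symbols vanish along $\gamma$, so $\nabla^j\gamma=\gamma^{(j)}$ for all $j$. Thus $\gamma$ is torsionless, and $f$ is its tangent surface.
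\end{proof}

\begin{thebibliography}{99}

\bibitem{Cleave} J.~P.~Cleave, {\it The form of the tangent-developable at points of zero torsion on space curves}, Math. Proc. Cambridge Philos. Soc. {\bf 88} (1980), 403--407.

\bibitem{GG} M.~Golubitsky, V.~Guillemin, {\it Stable Mappings and Their Singularities}, Graduate Texts in Math. {\bf 14}, Springer, 1973.

\bibitem{I95} G.~Ishikawa, {\it Developable of a curve and determinacy relative to osculation-type}, Quart. J. Math. Oxford {\bf 46} (1995), 437--451.

\bibitem{I12} G.~Ishikawa, {\it Singularities of tangent varieties to curves and surfaces}, J. Singularities {\bf 6} (2012), 54--83; arXiv:1201.2778.

\bibitem{I18} G.~Ishikawa, {\it Recognition problem of frontal singularities}, arXiv:1808.09594.

\bibitem{I21} G.~Ishikawa, {\it Singularities of parallels to tangent developable surfaces}, arXiv:2105.07361.

\bibitem{IMT} G.~Ishikawa, Y.~Machida, M.~Takahashi, {\it Asymmetry in singularities of tangent surfaces in contact-cone Legendre-null duality}, J. Singularities {\bf 3} (2011), 126--143.

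\bibitem{IY} G.~Ishikawa, T.~Yamashita, {\it Affine connections and singularities of tangent surfaces to space curves}, arXiv:1501.07341.

\bibitem{IY1} G.~Ishikawa, T.~Yamashita, {\it Singularities of tangent surfaces to generic space curves}, J. Geom. {\bf 108} (2017); arXiv:1602.02458.

\bibitem{IY2} G.~Ishikawa, T.~Yamashita, {\it Singularities of tangent surfaces to directed curves}, Topology Appl. {\bf 234} (2018); arXiv:1607.08702.

\bibitem{Mond} D.~Mond, {\it Singularities of the tangent developable surface of a space curve}, Quart. J. Math. Oxford {\bf 40} (1989), 79--91.

\bibitem{Saji} K.~Saji, {\it Criteria for cuspidal $S_k$ singularities and their applications}, arXiv:0905.2357.

\bibitem{Shcherbak} O.~P.~Shcherbak, {\it Projectively dual space curves and Legendre singularities}, Selecta Math. Soviet. {\bf 5} (1986), 391--421.

\end{thebibliography}

\end{document}
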